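\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ito}{It\^{o}}

\title{Mean curvature, semimartingales and the Theorema Egregium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Lipschitz isometric map of a closed Riemannian manifold into Euclidean space satisfies the Gauss equation almost everywhere if it carries Brownian motion to a semimartingale. For positively curved hypersurfaces of dimension at least three, an absolutely continuous drift forces smoothness and rigidity, with no H\"older assumption on the normal. For positively curved surfaces of class $C^{1,\alpha}$, $\alpha>1/2$, the semimartingale property is equivalent to convexity.
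\end{abstract}
\maketitle

\section{Introduction}
Fix a closed, connected, smooth Riemannian manifold $(M,g)$ of dimension $n\geq 2$, and let $X_t$ be Brownian motion on $M$. If $u:M\to\R^q$ is a smooth isometric immersion, then $Z_t=u(X_t)$ solves the \Ito\ equation
\begin{equation}\label{e:ito}
dZ_t=P_t\,dW_t+\frac12H(X_t)\,dt .
\end{equation}
Here $W_t$ is a Wiener process in $\R^q$, $P_t$ is the projection onto the tangent plane, and $H=\Delta u$ is the mean curvature vector. In this paper we ask what such a decomposition implies when $u$ is not known to be smooth. We begin with the earlier work that leads to this question.

Equation~\eqref{e:ito} goes back to Lewis and Stroock~\cite{Lewis,Stroock}. Huang, Inauen and Menon used it to identify the Coulomb repulsion in Dyson Brownian motion with the mean curvature of isospectral orbits~\cite{HIM}; see~\cite{Mundo} for other root systems. Their paper belongs to a program that relates Brownian motion to the isometric embedding problem, and it is this direction that we pursue.

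Isometric immersions behave in two very different ways. Smooth ones obey the Gauss equation, which obstructs their existence in low codimension and often determines them. In class $C^1$, the theorem of Nash and Kuiper removes all such restrictions~\cite{Kuiper,Nash}. The transition is usually measured in the scale $C^{1,\alpha}$. Flexibility persists for small $\alpha$~\cite{CHI,CDS,Inauen}, positively curved surfaces in $\R^3$ are rigid for $\alpha>2/3$ by a theorem of Borisov (see~\cite{CDS}), and Gromov has conjectured that the threshold is $1/2$~\cite{Gromov}. Rigidity is also known in $W^{2,2}$~\cite{HV,LP,Pakzad} and in certain fractional Sobolev classes~\cite{LPS,NN}.

Inauen and Menon proposed to use~\eqref{e:ito} as the definition of mean curvature for rough embeddings~\cite{IM}. The process $Z_t$ makes sense for every Lipschitz map. If it is a semimartingale, its part of finite variation replaces $\frac12H\,dt$. They conjectured that this is so for all $C^{1,\alpha}$ isometric embeddings with $\alpha>1/2$. It has remained unclear what geometry such a stochastic mean curvature detects, and in particular whether it is compatible with the Nash--Kuiper phenomenon.

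Our main result is that it detects the whole curvature tensor. If $Z_t$ is a semimartingale, then $u$ has a second fundamental form almost everywhere and the Gauss equation holds. The classical obstructions to smooth immersions therefore return. So does rigidity in dimension $n\geq3$, once the drift is absolutely continuous. The hypothesis is very weak. It concerns only the trace of the Hessian, and it does not bound even that trace as a finite measure.

For $u\in W^{2,1}$, the Gauss equation can be obtained by restricting $u$ to planes and using the embedding $W^{1,1}(\R^2)\subset L^2$, in the spirit of the identity $\mathrm{Det}=\det$~\cite{DeLellis,Muller}. A bound on $\Delta u$ in $L^1$ does not control the Hessian in $L^1$, and this argument then fails by a logarithm. A similar logarithm occurs in the tilt-excess of varifolds~\cite{KM}. The new step is to remove it by averaging over scales (Lemma~\ref{l:slice}).

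We do not decide Gromov's conjecture. We show that for positively curved surfaces in $\R^3$ its rigidity half is equivalent to the conjecture of Inauen and Menon. We also leave open whether the round sphere of dimension $n\geq 3$ has a nonconvex $C^1$ isometric embedding in $\R^{n+1}$ whose mean curvature is a measure.

\section{Statement of results}
\subsection{The setting}
A Lipschitz map $u:M\to\R^q$ is \emph{isometric} if $\partial_iu\cdot\partial_ju=g_{ij}$ almost everywhere. We realize $X_t$ on path space, with the usual augmentation $(\mathcal F_t)$ of its filtration, under the law $\PP$ for which $X_0$ has the normalized volume as its distribution. All statements about $Z_t=u(X_t)$ refer to $\PP$.

Nothing is lost by this choice. If $X$ starts at a point, the law of $(X_{1+t})_{t\ge0}$ is equivalent to $\PP$. The semimartingale property survives equivalent changes of measure and reduction of the filtration. Thus, if it holds for one starting point, it holds under $\PP$.

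Where $\nabla u$ is approximately differentiable, we define the second fundamental form by
\begin{equation}\label{e:sff}
\II_{ij}=\partial_j\partial_iu-\Gamma^k_{ij}\partial_ku ,
\end{equation}
the second derivative being understood in the approximate sense.

\begin{theorem}\label{t:gauss}
Assume $u:M\to\R^q$ is Lipschitz and isometric, and $Z_t$ is a semimartingale. Then at almost every point $\nabla u$ is approximately differentiable, $\II$ is symmetric and normal, and
\begin{equation}\label{e:gauss}
\langle R(Y,Y')Y',Y\rangle=\II(Y,Y)\cdot\II(Y',Y')-|\II(Y,Y')|^2
\end{equation}
for all tangent vectors $Y,Y'$. The same holds if $\Delta u$ is a finite measure.
\end{theorem}

\begin{corollary}\label{c:obstruction}
Let $k=q-n$. In each of the following cases, no Lipschitz isometric map $u:M\to\R^q$ makes $Z_t$ a semimartingale.
\begin{enumerate}
\item[(a)] $k\leq n-2$, and all sectional curvatures are negative at some point.
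\item[(b)] $k\leq n(n+1)/2$ and $6k(n^2+n+1-k)<n^2(n^2-1)$, and $g$ belongs to a certain open dense set of metrics.
\item[(c)] $k=1$, $n\geq4$, and $M$ is simply connected, positively curved, and not isometric to a smooth convex hypersurface.
\end{enumerate}
\end{corollary}

The bound in (b) allows codimensions up to about $0.21\,n^2$. By contrast, every metric has $C^1$ isometric embeddings in $\R^{2n}$. For $n\geq7$ and generic $g$, none of them has a mean curvature in the stochastic sense. The same is true of all $C^1$ isometric embeddings in $\R^{n+1}$ of a generic metric on $S^n$, $n\geq4$.

\subsection{\Ito\ processes and rigidity}
We call $Z_t$ an \emph{\Ito\ process} if it is a semimartingale whose part of finite variation is absolutely continuous in time. This is the form of equation~\eqref{e:ito}, but with an arbitrary adapted drift, on which no moment bound is imposed.

An example shows the difference between the two notions. Dent the unit sphere in $\R^{n+1}$ by setting
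\[ u(x',x_{n+1})=(x',\,c-|x_{n+1}-c|),\qquad 0<c<1 .\]
This map is isometric, and $Z_t$ is a semimartingale by Tanaka's formula. On the dent, $\II$ is the reflection of its usual value, so~\eqref{e:gauss} holds. Along the crease the drift is a local time, so $Z_t$ is not an \Ito\ process. The next theorem shows that singular drift is the only way to lose rigidity.

We use the following nondegeneracy condition.
\begin{itemize}
\item[(N)] For no $x\in M$ is there a hyperplane in $T_xM$ such that $R(Y,Y')=0$ for all $Y,Y'$ in that hyperplane.
\end{itemize}
It forces $n\geq3$. It holds, for example, when $n\geq3$ and the sectional curvature is positive.

\begin{theorem}\label{t:rigid}
Assume {\rm(N)}. If $u:M\to\R^{n+1}$ is Lipschitz and isometric, and $Z_t$ is an \Ito\ process, then $u$ is smooth. It is unique up to an isometry of $\R^{n+1}$. The same holds if $\Delta u\in L^1$.
\end{theorem}

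\subsection{The exponent one half}
The conjecture of~\cite{IM} needs a curvature assumption. Let $\gamma$ be a simple closed plane curve of unit speed and class $C^{1,\alpha}$, $\alpha<1$, whose tangent has unbounded variation. Then $(\gamma(x_1),\cos x_2,\sin x_2)$ embeds a flat torus isometrically in $\R^4$. It does not give a semimartingale, since a function of linear Brownian motion is a semimartingale only if it is locally a difference of convex functions~\cite{CJPS}. For curved hypersurfaces the situation is different.

\begin{theorem}\label{t:half}
Let $u:M\to\R^{n+1}$ be an isometric immersion of class $C^{1,\alpha}$, $\alpha>1/2$.
\begin{enumerate}
\item[(a)] Assume $M$ is a two-sphere with positive curvature. Then $Z_t$ is a semimartingale if and only if $u$ is the smooth convex embedding.
\item[(b)] Assume {\rm(N)}. Then $\Delta u$ is a finite measure if and only if $u$ is smooth.
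\end{enumerate}
\end{theorem}

Part (a) gives the equivalence of conjectures announced in the introduction. If $\Delta u$ is a finite measure and $\alpha>1/2$, interpolation gives $\nabla u\in W^{2/3,3}$. This brings that special case of (a) within the range of the fractional theory~\cite{LPS,NN}, and we make no claim to it. The point of (a) is that the semimartingale property supplies no such global bound.

\section{Proofs}
In a chart, $\nabla$ and $\nabla^2$ denote coordinate derivatives. The operator $\Delta$ is always the Laplace--Beltrami operator, and $\|\mu\|$ is the total variation of a measure.

The first lemma contains all the probability that we need. It is a variant of Fukushima's characterization of semimartingales~\cite{Fukushima}, and we prove it directly.

\begin{lemma}\label{l:quasi}
Assume $u$ is Lipschitz and $Z_t$ is a semimartingale. For every $\eta>0$ there are $\chi\in H^1(M)$ and $v\in H^1\cap L^\infty(M;\R^q)$ such that
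\[ 0\leq\chi\leq1,\qquad \|\chi\|_{H^1}\leq\eta,\qquad u=v\ \text{ a.e. on }\{\chi<1\}, \]
and $\Delta v$ is a finite measure. If $Z_t$ is an \Ito\ process, then $\Delta v\in L^1$.
\end{lemma}

\begin{proof}
Write $Z=Z_0+N+A$, with $N$ a local martingale and $A$ of finite variation. Let $V_t$ be the variation of $A$ on $[0,t]$. The shifts $\theta_t$ preserve $\PP$. The Markov property and uniqueness of the decomposition give $V_{t+s}=V_t+V_s\circ\theta_t$ almost surely. By martingale representation, all local martingales of $(\mathcal F_t)$ are continuous and have absolutely continuous brackets. Since $\E|Z_{s+h}-Z_s|^2\leq Ch$, Fatou's lemma gives $\E\langle N\rangle_t\leq Ct$.

Set $\Psi=\int_0^\infty e^{-s-V_s}ds\in(0,1]$ and $\psi(x)=\E[\Psi\,|\,X_0=x]$. Define a continuous process $\xi$ by
\[ \E[\Psi\,|\,\mathcal F_t]=\int_0^te^{-s-V_s}ds+e^{-t-V_t}\xi_t .\]
By the Markov property, $\xi_t=\psi(X_t)$ almost surely for each $t$. Optional stopping shows that $\xi$ never vanishes. Thus $0<\xi\leq1$, and
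\[ d\xi=\xi\,(dt+dV)-dt+dL \]
for a local martingale $L$. Localize this equation and the equation for $\xi^2$, take expectations, and use stationarity. We obtain
\[ \E\int_0^t\xi\,dV\leq t,\qquad \E\langle L\rangle_t\leq2t .\]
The part of finite variation of $\xi Z$ has differential
\[ Z\big(\xi\,(dt+dV)-dt\big)+\xi\,dA+d\langle L,N\rangle .\]
Hence the finite variation parts of both $\xi$ and $\xi Z$ have expected variation at most $Ct$ on $[0,t]$. Both processes are bounded, so their local martingale parts are martingales. Conditioning on $X_0$ gives
\[ \|e^{t\Delta/2}f-f\|_{L^1}\leq Ct\qquad\text{for } f=\psi \text{ and } f=\psi u .\]
Therefore $\Delta\psi$ and $\Delta(\psi u)$ are finite measures. If $A$ is absolutely continuous, the two drifts have stationary integrable densities. The functions $t^{-1}(e^{t\Delta/2}f-f)$ are then uniformly integrable, and both measures lie in $L^1$.

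A bounded function whose Laplacian is a finite measure belongs to $H^1$, with $\int|\nabla f|^2\leq\|f\|_\infty\|\Delta f\|$. Regularization by the heat semigroup and the chain rule then show that a smooth function of $(\psi,\psi u)$ again has a finite measure as its Laplacian. The same argument preserves the class $L^1$. Given $\delta>0$, take a smooth $F$ with $F(s)=1/s$ for $s\geq\delta$, and set $v=F(\psi)\psi u$. Then $u=v$ on $\{\psi>\delta\}$.

Finally, let $\sigma=\inf\{t\geq0:\xi_t\leq\delta\}$ and $\chi(x)=\E[e^{-\sigma}|X_0=x]$. Then $\chi=1$ almost everywhere on $\{\psi\leq\delta\}$. Since $\sigma\leq t+\sigma\circ\theta_t$, the function $\chi-e^{-t}e^{t\Delta/2}\chi$ is nonnegative. Consequently,
\[ \int\chi\,\big(\chi-e^{-t}e^{t\Delta/2}\chi\big)\leq(1-e^{-t})\int\chi .\]
Divide by $t$ and let $t\to0$ to get $\int\chi^2+\frac12\int|\nabla\chi|^2\leq\int\chi$. As $\delta\to0$ we have $\sigma\to\infty$ almost surely, so the right side tends to zero.
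\end{proof}

If $\Delta u$ is a finite measure, or lies in $L^1$, the corresponding conclusion of the lemma holds with $\chi=0$ and $v=u$. We use the probabilistic hypotheses only through this conclusion. Note that $\nabla u=\nabla v$ almost everywhere on $\{\chi<1\}$.

We next work on a coordinate cube $[0,1]^n$ inside a larger chart, and write $x=(x',x'')$ with $x'\in\R^2$. A \emph{slice} is a plane $x''=\mathrm{const}$. On each slice, let $\Pi_k$ be the $L^2$ projection onto functions that are affine on every dyadic square of side $2^{-k}$. A subscript $\eps$ denotes convolution with a standard even mollifier of radius $\eps$.

\begin{lemma}\label{l:cz}
Let $\Delta v=\mu$ be a finite measure on $M$, and let $f=\nabla v$ on the cube.
\begin{enumerate}
\item[(i)] $\|f-\Pi_kf\|_{L^1}\leq C2^{-k}\|\mu\|$, and $\|\nabla f_\eps\|_{L^1}\leq C\|\mu\|\log(1/\eps)$ for small $\eps$.
\item[(ii)] There is a function $T$ with $|\{T>\lambda\}|\leq C\|\mu\|/\lambda$ for all $\lambda>0$, such that $|f(x)-f(y)|\leq|x-y|(T(x)+T(y))$ for $x,y$ outside a null set.
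\item[(iii)] For each $\eta>0$ we may write $v=v_1+v_2$, with $v_1$ smooth outside a compact null set and $\|\Delta v_2\|\leq\eta$.
\item[(iv)] The approximate differential $Df$ exists almost everywhere, is symmetric, and satisfies $|Df|\leq CT$. The Laplacian of $v$ computed from it is the density of the absolutely continuous part of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are standard consequences of Calder\'on--Zygmund theory; compare~\cite{ABC,CZ}. The Green's function $G$ of $\Delta$ satisfies $|\nabla^jG(x,y)|\leq C\,d(x,y)^{2-n-j}$ for $j\geq1$.

For (i), it suffices by superposition to treat $\nabla_xG(\cdot,y)$. The squares within distance $C2^{-k}$ of $y$ contribute $C2^{-k}$ to the first norm, because $\Pi_k$ is bounded on $L^1$ of each square. On the other squares the error is at most $C4^{-k}|x-y|^{-n-1}$, whose integral is also at most $C2^{-k}$. The second estimate follows by integrating $C(\eps+|x-y|)^{-n}$.

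For (ii), let $\mathcal M\mu$ be the maximal function and $S^*\mu$ the maximal truncated singular integral with kernel $\nabla_x^2G$. Both satisfy the weak $(1,1)$ bound~\cite{Stein}. The kernel estimates give
\[ |f(x)-f_r(x)|\leq Cr\mathcal M\mu(x),\qquad \sup_{B(x,2r)}|\nabla f_r|\leq C(S^*\mu+\mathcal M\mu)(x).\]
Take $r$ comparable to $|x-y|$ and $T=C(S^*\mu+\mathcal M\mu)$.

For (iii), approximate the absolutely continuous part of $\mu$ in $L^1$ by a smooth function. Approximate the singular part in variation by its restriction to a compact null set. Let $\Delta v_2$ be the remainder, minus its mean.

By (ii), $f$ is Lipschitz on each set $\{T\leq\lambda\}$, up to a null set. This gives approximate differentiability and $|Df|\leq CT$. Applying this bound to $v_2$ shows that $\nabla^2v_1\to Df$ in measure as $\eta\to0$. The rest of (iv) follows.
\end{proof}

The Gauss equation is quadratic, so we need a Taylor expansion of $f$ in $L^2$. We obtain one on slices, after truncation, along a sequence of scales. Let $c_j(x)$ be the dyadic square of side $2^{-j}$ that contains $x$ and lies in its slice.

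\begin{lemma}\label{l:slice}
In the setting of Lemma~\ref{l:cz}, for almost every $x$,
\begin{equation}\label{e:slice}
\liminf_{j\to\infty}\ 2^{4j}\int_{c_j(x)}\min\big(|f(y)-f(x)-Df(x)(y-x)|^2,\,1\big)\,dy'=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\lambda>0$. We show that the lower limit is at most $C\lambda^2$ outside a set of measure $C\lambda$. Split $v$ as in Lemma~\ref{l:cz}(iii), with $\eta=\lambda^2$. The part $v_1$ does not contribute at points where it is smooth. We may therefore assume that $\|\mu\|\leq\lambda^2$.

For a dyadic square $c$ of side $2^{-k}$ in a slice, which we say has level $k$, set
\[ m(c)=\|\Pi_{k+1}f-\Pi_kf\|_{L^2(c)} .\]
The function inside the norm belongs to a space of fixed finite dimension. Hence $m(c)\leq C2^k\|\Pi_{k+1}f-\Pi_kf\|_{L^1(c)}$, and Lemma~\ref{l:cz}(i) gives
\begin{equation}\label{e:level}
\int\sum_{c\text{ of level }k}m(c)\,dx''\leq C\lambda^2\qquad\text{for every }k.
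\end{equation}

Write $r=2^{-j}$. By orthogonality,
\[ \int_{c_j(x)}|\Pi_{3j}f-\Pi_jf|^2\,dy'=\sum m(c)^2 ,\]
where the sum is over the squares $c\subset c_j(x)$ of levels $j,\dots,3j-1$. Let $B_j$ be the set of $x$ for which this sum exceeds $\lambda^2r^4$. Since $\min(1,\sum a_i)\leq\sum\min(1,a_i)$ for $a_i\geq0$,
\[ |B_j|\leq\int\sum_{c\text{ of level}<3j}\min\Big(4^{-j},\,\frac{4^jm(c)^2}{\lambda^2}\Big)\,dx'' .\]
For any $a\geq0$ we have $\sum_j\min(4^{-j},4^ja^2)\leq Ca$. Thus each square is charged at essentially one value of $j$. Summing over $K\leq j<2K$ and using~\eqref{e:level} on fewer than $6K$ levels, we find
\[ \sum_{j=K}^{2K-1}|B_j|\leq CK\lambda .\]
So $|B_j|\leq C\lambda$ for arbitrarily large $j$.

The finer levels are negligible. By Lemma~\ref{l:cz}(i) and Chebyshev's inequality, the set of $x$ with $\int_{c_j(x)}|f-\Pi_{3j}f|\,dy'>\lambda^2r^4$ has measure at most $C2^{-j}$. Now use $\min(|a+b|^2,1)\leq2|a|^2+2|b|$ and Fatou's lemma. Outside a set of measure $C\lambda$, there are infinitely many $j$ with
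\begin{equation}\label{e:excess}
\int_{c_j(x)}\min(|f-\Pi_jf|^2,1)\,dy'\leq4\lambda^2r^4 .
\end{equation}

It remains to bound the affine part. After discarding a further set of measure $C\lambda$, we may assume that $T(x)\leq\lambda$, that $|Df(x)|\leq C\lambda$, and that $x$ is a density point of $\{T\leq\lambda\}$ in its slice. For large $j$, we then have $|f-f(x)|\leq4\lambda r$ on three quarters of $c_j(x)$. By~\eqref{e:excess}, also $|f-\Pi_jf|\leq4\lambda r$ on three quarters of it. The affine function $\Pi_jf-f(x)$ is thus at most $8\lambda r$ on half of the square, and hence at most $C\lambda r$ on all of it. Together with~\eqref{e:excess}, this bounds the expression in~\eqref{e:slice} by $C\lambda^2$ for infinitely many $j$.
\end{proof}

For hypersurfaces we use the following notation. Given a symmetric tensor $h$, let $h_a=h_{ai}\,dx^i$. Let $\Omega_{ab}$ be the curvature forms of $g$, with both indices lowered. The Gauss and Codazzi equations read
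\begin{equation}\label{e:gc}
h_a\wedge h_b=\Omega_{ab},\qquad dh_a=\Gamma^k_{ai}\,dx^i\wedge h_k .
\end{equation}

\begin{lemma}\label{l:algebra}
Assume {\rm(N)}, and assume that the first equation in~\eqref{e:gc} has a solution at a dense set of points. Near each point of $M$ there is then a smooth symmetric tensor $S$, of rank at least three, such that $\pm S(x)$ are the only solutions at $x$. If $\lambda$ is a distribution and $h=\lambda S$ solves the second equation, then $\lambda$ is smooth.
\end{lemma}

\begin{proof}
Solutions are uniformly bounded. Otherwise, take a sequence whose largest eigenvalue in modulus tends to infinity. Products of two distinct eigenvalues are sectional curvatures, so the other eigenvalues tend to zero. In the limit, $R(Y,Y')$ vanishes on the hyperplane orthogonal to the distinguished eigenvector, contrary to (N). By compactness, a solution exists at every point.

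A solution of rank at most two has at most one-dimensional image on some hyperplane, which again contradicts (N). By the Beez--Killing lemma, a solution of rank at least three is unique up to sign~\cite{DT}.

The map $h\mapsto(h_a\wedge h_b)$ is an immersion at such a solution. Indeed, diagonalize $h$, with eigenvalues $\kappa_i$. An element $b$ of the kernel of the differential satisfies $\kappa_ib_{jk}=0$ and $\kappa_ib_{jj}+\kappa_jb_{ii}=0$ for distinct $i,j,k$. Three of the $\kappa_i$ are nonzero, so $b=0$. Boundedness and uniqueness give a continuous local choice $S$, and the immersion property makes it smooth.

For $h=\lambda S$, the Codazzi equation expresses each $d\lambda\wedge S_a$ as $\lambda$ times a smooth form. The map $\zeta\mapsto(\zeta\wedge S_a)_a$ on covectors is injective, since $S$ has rank at least two. Hence $d\lambda=\lambda\beta$ for a smooth one-form $\beta$, and $\lambda$ is smooth by elliptic regularity.
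\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:gauss}):]
Take $\chi$ and $v$ from Lemma~\ref{l:quasi}. Since $\{\chi=1\}$ has arbitrarily small measure, it suffices to work at almost every point of $\{\chi<1\}$. There $\nabla u$ has the symmetric approximate differential $B=Df$, where $f=\nabla v$. Differentiating $\partial_iu\cdot\partial_ju=g_{ij}$ in the approximate sense shows that the tangential part of $B_{ij}$ is $\Gamma^k_{ij}\partial_ku$. Thus $\II$ is symmetric and normal.

By Fubini's theorem, almost every such $x$ has the following properties. On its slice, the almost everywhere identities above hold, and $\chi$ belongs to $H^1$. Within the slice, $x$ is a Lebesgue point of $\chi$ and of $|\nabla\chi|^2$. Finally,~\eqref{e:slice} holds at $x$.

Write $c=c_j(x)$ and $r=2^{-j}$. The mean $\chi_c$ of $\chi$ over $c$ tends to $\chi(x)<1$. By the Sobolev--Poincar\'e inequality in the plane,
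\[ |c\cap\{\chi=1\}|\leq C_x\int_c|\chi-\chi_c|^4\leq C_xr^2\Big(\int_c|\nabla\chi|^2\Big)^2=O(r^6).\]
On the slice, write $u=p+\varphi$, where $p$ is the quadratic polynomial with the same value, gradient and approximate Hessian as $u$ at $x$. The gradient $\nabla'\varphi$ in the variables $y'$ is bounded. Outside $\{\chi=1\}$ it is controlled by~\eqref{e:slice}. Hence
\begin{equation}\label{e:remainder}
\int_c|\nabla'\varphi|^2\,dy'=o(r^4)
\end{equation}
along a sequence of scales.

Consider the operator
\[ \mathcal C(\gamma)=\partial_1\partial_2\gamma_{12}-\tfrac12\partial_1^2\gamma_{22}-\tfrac12\partial_2^2\gamma_{11} .\]
It annihilates symmetrized gradients, and direct calculation gives
\[ \mathcal C(\partial_ap\cdot\partial_bp)=B_{11}\cdot B_{22}-|B_{12}|^2 .\]
For $a,b\in\{1,2\}$, we have on $c$
\[ g_{ab}=\partial_ap\cdot\partial_bp+\partial_b\big(\partial_au(x)\cdot\varphi\big)+\partial_a\big(\partial_bu(x)\cdot\varphi\big)+O\big(r|\nabla'\varphi|+|\nabla'\varphi|^2\big).\]
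Apply $\mathcal C$, and test against a bump function in $c$ of integral one whose second derivatives are $O(r^{-4})$. The two middle terms drop out. The last term contributes $o(1)$, by~\eqref{e:remainder} and the Cauchy--Schwarz inequality. Therefore
\[ \mathcal C(g)(x)=B_{11}\cdot B_{22}-|B_{12}|^2 .\]
Now use~\eqref{e:sff} and the coordinate formula
\[ \langle R(\partial_1,\partial_2)\partial_2,\partial_1\rangle=\mathcal C(g)-g_{kl}\big(\Gamma^k_{11}\Gamma^l_{22}-\Gamma^k_{12}\Gamma^l_{12}\big).\]
This gives~\eqref{e:gauss} for $Y=\partial_1$, $Y'=\partial_2$. Repeat the argument for a countable dense set of linear changes of coordinates. By continuity in $Y,Y'$, equation~\eqref{e:gauss} holds for all pairs at almost every point.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{c:obstruction}):]
Suppose such a map exists. By Theorem~\ref{t:gauss}, the Gauss equation is solvable in codimension $k$ at almost every point.

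In case (a), the curvature is negative on an open set. By Otsuki's lemma, a solution of~\eqref{e:gauss} with negative left side for all independent $Y,Y'$ requires $k\geq n-1$~\cite{DT}.

In case (b), let $s=n(n+1)/2$. The right side of~\eqref{e:gauss} depends only on the Gram matrix of the $s$ vectors $\II_{ij}\in\R^k$. These matrices form a semialgebraic set of dimension $ks-k(k-1)/2$. By assumption, this is less than $n^2(n^2-1)/12$, the dimension of the space of curvature tensors. The solvable tensors therefore have nowhere dense closure. The metrics whose curvature lies outside that closure at some point form an open dense set. For them the equation is unsolvable on an open subset of $M$.

In case (c), Lemma~\ref{l:algebra} applies. Positivity of the curvature makes $S$ definite, so there is a global smooth choice $S>0$. By Thomas's theorem, a smooth solution of the Gauss equation of rank at least four also solves the Codazzi equation~\cite{Thomas}. The fundamental theorem of hypersurfaces gives a smooth isometric immersion of $M$. It is a convex embedding by Hadamard's theorem~\cite{DT}.
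\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:rigid}):]
By Theorem~\ref{t:gauss} and Lemma~\ref{l:algebra}, $\II$ is bounded. So is $H=g^{ij}\II_{ij}$. We first show that $H$ is the distributional Laplacian of $u$.

Take $\chi,v$ from Lemma~\ref{l:quasi}, now with $\Delta v\in L^1$. By Lemma~\ref{l:cz}(iv), $\Delta v=H$ almost everywhere on $\{\chi<1\}$. Let $\phi$ be smooth. The function $(1-\chi)\phi$ lies in $H^1\cap L^\infty$, and it vanishes together with its gradient almost everywhere on $\{\chi=1\}$. Therefore
\[ \int\big\langle du,d((1-\chi)\phi)\big\rangle=\int\big\langle dv,d((1-\chi)\phi)\big\rangle=-\int(1-\chi)\phi H .\]
Letting $\eta\to0$ gives $\Delta u=H$.

Thus $u\in W^{2,p}$ for all finite $p$. Its weak Hessian agrees with the approximate one, and so is bounded. Hence $u\in C^{1,1}$, and it has a Lipschitz local unit normal $\nu$. The forms $h_a=-\partial_au\cdot d\nu$ satisfy both equations in~\eqref{e:gc}, the second in the sense of distributions. By the first equation, $h=\lambda S$ with $\lambda=\pm1$ almost everywhere. Lemma~\ref{l:algebra} shows that $\lambda$ is smooth, hence locally constant. The equation
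\begin{equation}\label{e:structure}
\partial_i\partial_ju=\Gamma^k_{ij}\partial_ku+h_{ij}\nu
\end{equation}
now has smooth coefficients, and $\nu$ is a smooth function of $\nabla u$. Thus $u$ is smooth. Since $h$ is determined up to sign and $M$ is connected, $u$ is determined up to an isometry of $\R^{n+1}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:half}):]
In both parts only one implication needs proof. Work in a small chart. Let $g^\eps$, $\nu^\eps$ and $h^\eps$ be the metric, normal and second fundamental form of the mollified map $u_\eps$. The commutator estimate of Conti, De Lellis and Sz\'ekelyhidi~\cite[Proposition 1]{CDS} gives
\begin{equation}\label{e:commutator}
\|g^\eps-g\|_{C^1}\leq C\eps^{2\alpha-1}.
\end{equation}
Also $\|\nu^\eps\|_{C^\alpha}\leq C$ and $|\nabla\nu^\eps|\leq C|\nabla^2u_\eps|\leq C\eps^{\alpha-1}$.

\emph{Part (a).} As in~\cite{CDS}, we establish a change of variables formula for the normal. Let $K$ be the Gauss curvature, $dA$ the area form of $g$, and $\varsigma$ the area form of the unit sphere. Let $U$ be a closed triangle in the chart. We claim that
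\begin{equation}\label{e:degree}
\int_U\phi(\nu)K\,dA=\int_{S^2}\phi(y)\deg(\nu,U,y)\,\varsigma(dy)\qquad\text{for all }\phi\in C^\infty(S^2).
\end{equation}

We may assume that all the normals lie in a fixed cap smaller than a hemisphere. The curve $\nu(\partial U)$ is a null set, because $\alpha>1/2$. For $\eps/2\leq\eps'\leq\eps$, the geodesic homotopy between the restrictions of $\nu^\eps$ and $\nu^{\eps'}$ to $\partial U$ sweeps out area at most $C\eps^{2\alpha-1}$. Hence $\deg(\nu^\eps,U,\cdot)\to\deg(\nu,U,\cdot)$ in $L^1$; compare~\cite{Olbermann}.

Let $\omega^\eps$ and $\omega$ be the connection forms of the frames obtained from the coordinate frame by the Gram--Schmidt process. Choose the sign so that $d\omega=K\,dA$ and $d\omega^\eps=(\nu^\eps)^*\varsigma$. By~\eqref{e:commutator}, $\vartheta^\eps=\omega^\eps-\omega$ is $O(\eps^{2\alpha-1})$. For a polygon $D$, Stokes's theorem gives
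\begin{equation}\label{e:flux}
I_\eps(D):=\int_Dd\big(\phi(\nu^\eps)\big)\wedge\vartheta^\eps=\int_{\partial D}\phi(\nu^\eps)\vartheta^\eps+\int_D\phi(\nu^\eps)K\,dA-\int_D(\nu^\eps)^*(\phi\varsigma).
\end{equation}
So~\eqref{e:degree} will follow once we show that $I_\eps(U)\to0$.

If $D$ is convex and lies in a square of side $r\geq\eps$, then
\begin{equation}\label{e:young}
|I_\eps(D)|\leq Cr^{2\alpha}.
\end{equation}
This is clear for the first two terms on the right of~\eqref{e:flux}. On the cap, $\phi\varsigma$ has a smooth primitive. The third term is thus an integral over $\partial D$, to which Young's estimate applies:
\[ \Big|\oint_{\partial D}a\,db\Big|\leq Cr^{2\alpha}[a]_{C^\alpha}[b]_{C^\alpha}. \]

Take $\chi,v$ from Lemma~\ref{l:quasi} with $\eta$ small, and let $\eps$ be dyadic. Normalize the chart so that it contains the discs used below. Call a dyadic square of side $\eps$ that meets $U$, with center $z$, \emph{bad} if
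\[ \int_{B(z,3r)}|\nabla\chi|^2>\eta\,r^{2\alpha}\qquad\text{for some }r\in[\eps,1].\]
By Vitali's lemma, the bad squares are covered by discs of radii $15r_i$, where $r_i\geq\eps$ and $\sum r_i^{2\alpha}\leq C\eta$. Cover each disc by a bounded number of dyadic squares of comparable side, at least $\eps$, and retain the maximal squares. They are disjoint. By~\eqref{e:young}, they contribute at most $C\eta$ to $I_\eps(U)$, with $C$ independent of $\eta$ and $\eps$.

The rest of $U$ is covered by squares of side $\eps$ that are not bad. For such a square, Poincar\'e's inequality shows that the means of $\chi$ on $B(z,3r)$ and $B(z,6r)$ differ by at most $C\eta^{1/2}r^\alpha$. Summing over dyadic $r$, the mean on $B(z,3\eps)$ is at most $1/2$. The Sobolev--Poincar\'e inequality then gives
\[ |B(z,3\eps)\cap\{\chi=1\}|\leq C\eps^{2+4\alpha}.\]
The union $E$ of these sets therefore has area at most $C\eps^2$. Let $U'$ be the union of the squares under consideration. Within distance $\eps$ of $U'$, we have $\nabla u=\nabla v$ outside $E$. By Lemma~\ref{l:cz}(i), and since $v\in H^1$,
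\[ \int_{U'}|\nabla^2u_\eps|\leq\|\nabla^2v_\eps\|_{L^1}+\frac C\eps\int_E|\nabla u-\nabla v|\leq C_\eta\log\frac1\eps .\]
These squares contribute at most $C_\eta\eps^{2\alpha-1}\log(1/\eps)$. Thus $\limsup|I_\eps(U)|\leq C\eta$ for every small $\eta$, and~\eqref{e:degree} follows.

Since $K>0$, formula~\eqref{e:degree} shows that the degree is nonnegative, and that it is at least one at each point of $\nu(U)\setminus\nu(\partial U)$. Sum the formula over a fine triangulation of $M$. By the Gauss--Bonnet theorem, the total degree is one, and $\nu$ pushes $K\,dA$ forward to $\varsigma$. Using a sequence of triangulations whose mesh tends to zero, we conclude that almost every $y\in S^2$ has exactly one preimage.

Consequently, for almost every $x\in M$, each of the vectors $\pm\nu(x)$ has exactly one preimage. The height function $\nu(x)\cdot u$ attains its maximum and minimum at two distinct points, where the normal is $\pm\nu(x)$. One of them must be $x$. By continuity, $u(M)$ lies in the boundary of its convex hull.

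By invariance of domain, $u$ is a covering map onto this boundary, and hence a homeomorphism. Isometric closed convex surfaces are congruent~\cite{Pogorelov}, and $g$ has a smooth convex realization~\cite{Nirenberg}. So $u$ is that realization.

\emph{Part (b).} Theorem~\ref{t:gauss} and Lemma~\ref{l:algebra} provide the smooth tensor $S$. Fix $1/2<\gamma<\alpha$. Multiplication is continuous from $C^\gamma\times C^{\gamma-1}$ to $C^{\gamma-1}$. Hence $h^\eps_a=-\partial_au_\eps\cdot d\nu^\eps$ converges in $C^{\gamma-1}$ to a distribution $h_a$, and~\eqref{e:structure} passes to the limit.

Lemma~\ref{l:cz}(i) gives $\|h^\eps\|_{L^1}\leq C\log(1/\eps)$. The tensor $h^\eps$ satisfies~\eqref{e:gc} for the metric $g^\eps$. By~\eqref{e:commutator}, it follows that $|dh^\eps_a|\leq C|h^\eps|$, and that $h$ satisfies the Codazzi equation for $g$.

The curvature forms are exterior derivatives of Christoffel forms, plus terms that involve only the metric and its first derivatives. Thus
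\[ h^\eps_b\wedge h^\eps_c=\Omega_{bc}+d\vartheta^\eps_{bc}+\rho^\eps_{bc},\qquad |\vartheta^\eps|+|\rho^\eps|\leq C\eps^{2\alpha-1}.\]
Insert this in the identity $h^\eps_a\wedge h^\eps_b\wedge h^\eps_c+h^\eps_b\wedge h^\eps_a\wedge h^\eps_c=0$, test against a smooth form, and integrate by parts. The error terms are $O(\eps^{2\alpha-1}\log(1/\eps))$. In the limit,
\begin{equation}\label{e:linear}
h_a\wedge S_b\wedge S_c+h_b\wedge S_a\wedge S_c=0\qquad\text{for all }a,b,c.
\end{equation}

This is a linear system for $h$ with smooth coefficients. At each point, its solutions are the multiples of $S$. Indeed, it gives $h(Y)\wedge S(Y)\wedge S(Y')=0$ for all vectors $Y,Y'$. As $S$ has rank at least three, $h(Y)$ is parallel to $S(Y)$ whenever $S(Y)\neq0$. Linearity then makes the factor independent of $Y$.

The system~\eqref{e:linear} therefore has constant rank, and $h=\lambda S$ for a distribution $\lambda$. By Lemma~\ref{l:algebra}, $h$ is smooth. Equation~\eqref{e:structure} now shows that $u$ is smooth.
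\end{proof}

\end{document}
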